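\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide,enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Ent}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Poi}{Poi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Maximum-Entropy Sparse Random Graphs\\ with a Given Degree Distribution beyond the Leading Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
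The hypersoft configuration model (HSCM) is used as an unbiased model of sparse power-law graphs. Van der Hoorn, Lippner and Krioukov justified this through the leading term of its entropy, of order $n\log n$, which many biased models share. Here we solve the entropy maximization problem up to $o(n)$ for every limiting degree distribution with finite mean. The HSCM, with any weight distribution, is optimal among self-averaging ensembles, which include all graphon ensembles. Among all ensembles the power-law HSCM is never optimal: it loses a constant amount of entropy per node to a mixture over infinitely many average degrees. We also bound how much entropy a graphon ensemble with the same degree distribution can gain over the HSCM at finite $n$. For degree exponent $\gamma+1$, the largest gain has exact order $n^{2-\gamma}$ if $1<\gamma<2$, and it tends to zero if and only if $\gamma>2$.
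\end{abstract}

\tableofcontents

\section{Introduction}

A null model of a network should reproduce a few observed properties and be as random as possible otherwise. If the observed property is the degree sequence, maximizing entropy leads to the configuration model~\cite{BenderCanfield,Bollobas}. If it is the sequence of expected degrees, it leads to the soft configuration model~\cite{ParkNewman}. In a growing network, however, it is often only the degree distribution that stays put. The usual model for this situation gives each node a random weight~\cite{Caldarelli,Boguna,BDM}. This paper asks whether that model has the largest possible entropy.

\subsection{Hypersoft configuration model (HSCM)}

Let $Y\ge0$ be a random variable with mean $\nu\in(0,\infty)$. In the HSCM, nodes $1,\dots,n$ receive independent copies $Y_1,\dots,Y_n$ of $Y$. Given these weights, each pair $i,j$ is linked independently with probability
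\begin{equation}\label{eq:W}
 W(Y_i,Y_j)=\frac{Y_iY_j}{\nu n+Y_iY_j}.
\end{equation}
The degree of a random node converges in distribution to a variable $\D$ which, given $Y$, is Poisson with mean $Y$. The power-law model \texttt{HSCM}$(\gamma,\nu)$ of~\cite{HLK} is the case
\begin{equation}\label{eq:pareto}
 \Prb(Y>y)=(y_0/y)^{\gamma}\quad(y\ge y_0),\qquad y_0=\beta\nu,\quad \beta=1-1/\gamma,\quad \gamma>1.
\end{equation}
Its degree distribution has a power tail with exponent $\gamma+1$.

\subsection{Unbiasedness and the maximum-entropy requirement}

The main theorem of van der Hoorn, Lippner and Krioukov~\cite[Theorem~3.1]{HLK} says that \texttt{HSCM}$(\gamma,\nu)$ is a maximum-entropy ensemble in the following sense. Its degree distribution and average degree have the required limits. Its graphon has the largest graphon entropy among graphons with the same expected degree function. Finally, its Gibbs entropy agrees with the rescaled graphon entropy to leading order, both being $(1+o(1))\frac{\nu}{2}n\log n$. The extension to other degree distributions is left open there.

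This does not compare the Gibbs entropy of the HSCM with that of its competitors at the scale where they differ. For instance, two disjoint HSCM graphs on $n/2$ nodes each have the same limiting degree distribution and the same leading term, although they are obviously biased. Such a bias costs entropy of order $n$. At that order, Gibbs entropy and graphon entropy no longer agree, so maximizing one need not maximize the other. We therefore work with the Gibbs entropy directly.

\subsection{Main results}

The answer depends on which competitors are allowed.

\emph{All ensembles.} For every limiting degree distribution $p$ with finite mean, we find the largest coefficient $s^*(p)$ of the linear term of the entropy (Theorem~\ref{thm:all}). It is attained by a self-averaging ensemble, one in which typical samples have degree distribution $p$, if and only if
\[
 \E z^{\D}\le e^{\nu(z^2-1)/2}\qquad\text{for all }z\ge0
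\]
(Theorem~\ref{thm:criterion}, which assumes that $s^*(p)$ is finite). Every power law violates this inequality. So under the constraints of~\cite{HLK} the power-law HSCM is not an entropy maximizer at order $n$, for any $\gamma$ and $\nu$. This does not contradict the theorem of~\cite{HLK}, which uses the weaker definition above.

\emph{Self-averaging ensembles.} In this class the HSCM is optimal up to $o(n)$, for every weight distribution with $\E[Y\log Y]<\infty$, and every other maximizer is within relative entropy $o(n)$ of it. Among graphon ensembles with the same degree distribution at size $n$, it is optimal up to $o(n)$ with no condition beyond $\E Y<\infty$ (Theorem~\ref{thm:hscm}).

\emph{Graphon ensembles at finite size.} For power laws we replace this last $o(n)$ by a much smaller error. It has exact order $n^{2-\gamma}$ for $\gamma<2$, and it is $o(1)$ precisely when $\gamma>2$ (Theorems~\ref{thm:main} and~\ref{thm:gap}). We do not determine the exact order for $\gamma\ge2$. At $\gamma=2$ our bounds differ by a factor $\log n$.

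\subsection{Other remarks}

The number of graphs with a given \emph{empirical} degree distribution is known up to a factor $e^{o(n)}$. See Bordenave and Caputo~\cite[Corollary~1.4]{BC}, Doku-Amponsah and M\"orters~\cite{DM}, and~\cite{Annibale} in the physics literature. This count gives the functional $s(p)$ below, and the self-averaging half of Theorem~\ref{thm:all} is essentially a restatement of it. The constraints of~\cite{HLK} concern the \emph{expected} degree distribution. Entropy maximization under such a constraint goes back to Bauer and Bernard~\cite{BB}, and the associated exponential families are studied by Mukherjee~\cite{Mukherjee}. The two problems differ because $s$ is not concave, which is the classical mechanism behind nonequivalence of ensembles~\cite{EHT}. The variational problem that we obtain has the form of maximum likelihood estimation of a mixing distribution, and we use the optimality criterion from that theory~\cite{Lindsay}.

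The entropy of graphon ensembles has been studied for a fixed graphon by Janson~\cite[Theorem~D.5]{Janson}, with explicit error bounds in~\cite{LM}, and for sparse graphons with diverging average degree in~\cite{DA}. Fluctuations of the configuration model entropy under random degrees are considered in~\cite{AKB}. We rely throughout on the fact that under~\eqref{eq:W} the probability of a graph depends only on its degrees~\cite{BDM}.

\subsection{Paper organization}

Section~\ref{sec:def} fixes the definitions. Section~\ref{sec:results} states the theorems and indicates the ideas behind them. The proofs are in Section~\ref{sec:proofs}.

\section{Background information and definitions}\label{sec:def}

We write $H$ for Shannon entropy, $I$ for mutual information, $\KL$ for relative entropy, and $h(x)=-x\log x-(1-x)\log(1-x)$. The conventions $0\log0=0$ and $0^0=1$ apply. Constants $c,C>0$ do not depend on $n$ or on the competing ensemble, and may change from line to line.

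\subsection{Graph ensembles and their entropy}

An \emph{ensemble} is a probability distribution $Q$ on the simple graphs with node set $\{1,\dots,n\}$, where $n\ge3$. Its Gibbs entropy is $\Ent[Q]=-\sum_GQ(G)\log Q(G)$. A graph $G$ has edge indicators $\xi_{ij}$, degrees $\bd=(d_1,\dots,d_n)$, $m$ edges, and average degree $\Lambda=2m/n$. The fraction of its nodes with degree $k$ is $\hat p_k$. Let $\D_n$ be the degree of a uniformly chosen node of $G\sim Q$. Its law $p^Q=\E\hat p$ is the \emph{degree distribution} of $Q$, and $\nu_Q$ is its mean.

\subsection{Sparse graphs with a given degree distribution}

Let $p$ be the law of a nonnegative integer variable $\D$ with mean $\nu\in(0,\infty)$. A sequence of ensembles $(Q_n)$ is \emph{admissible} for $p$ if it satisfies the hypersoft constraints of~\cite{HLK}:
\begin{equation}\label{eq:C}
 p^{Q_n}_k\to p_k\quad\text{for every }k,\qquad \nu_{Q_n}\to\nu .
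\end{equation}
By Scheff\'e's lemma, $\sum_k(1+k)|p^{Q_n}_k-p_k|\to0$. So $\D_n$ is uniformly integrable, and since $\D_n<n$ we have $\E\D_n^2=o(n)$.

An admissible sequence is \emph{self-averaging} if $\hat p_k\to p_k$ in probability for every $k$. By uniform integrability, $\E\sum_k(1+k)|\hat p_k-p_k|\to0$ in this case, and in particular $\Lambda\to\nu$ in probability.

The constraints allow $\nu_{Q_n}-\nu$ to vanish arbitrarily slowly, and each additional edge brings entropy about $\log n$. To remove this trivial gain we compare ensembles by their \emph{reduced entropy}
\[
 s[Q]=\frac{\Ent[Q]}{n}-\frac{\nu_Q}{2}\log n .
\]
If $\nu_{Q_n}=\nu+o(1/\log n)$, then $\Ent[Q_n]=\frac\nu2n\log n+n\,s[Q_n]+o(n)$.

\subsection{Graphon ensembles}

A \emph{graphon ensemble} is given by a probability space and a symmetric measurable $[0,1]$-valued function $U$ on its square. Both may depend on $n$ in any way. One samples independent points $x_1,\dots,x_n$ and then links $i$ and $j$ independently with probability $U(x_i,x_j)$. The expected degree function is $w(x)=\E U(x,x_2)$, and we put $w_i=w(x_i)$. Given $x_1$, the degree $d_1$ is $\Bin(n-1,w_1)$. Hence
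\begin{equation}\label{eq:moments}
 \E\D_n=(n-1)\E w_1,\qquad \E[\D_n(\D_n-1)]=(n-1)(n-2)\E w_1^2 ,
\end{equation}
and more generally the degree distribution determines $\E w_1^j$ for all $j\le n-1$.

\subsection{Notation for the HSCM}

We denote the HSCM by $P_n$, and put $\nu_n=\nu_{P_n}$ and $N=\nu n$. Let $Y'$ be an independent copy of $Y$, and set
\[
 u(y,z)=\frac{yz}{N},\qquad \ell=\log(1+u),\qquad W=\frac{u}{1+u},\qquad \kappa(y)=(n-1)\E W(y,Y').
\]
When arguments are omitted, they are $Y$ and $Y'$. We have $\kappa(y)\le\min(y,n)$, and $\kappa(y)\to y$ for fixed $y$ by dominated convergence. So $(P_n)$ is admissible for the mixed Poisson law $p_k=\E[Y^ke^{-Y}]/k!$. Let $\pi_k$ be the law of $Y$ given $\D=k$, and let $g(k)$ be its mean, so that $\sum_kp_kg(k)=\nu$. Finally, let
\[
 \sigma_n=\E h(W),\qquad \Sigma_n=\binom n2\sigma_n+n\,I(d_1;Y_1).
\]
Here $\sigma_n$ is the graphon entropy of~\cite{HLK}.

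\subsection{Entropy of a degree distribution}

For a probability measure $\rho$ on $[0,\infty)$ define
\[
 \phi(\lambda,k)=\lambda^{k/2}e^{-\lambda/2},\qquad f_\rho(k)=\int\phi(\lambda,k)\,d\rho(\lambda),\qquad
 \cL(p,\rho)=H(p)+\sum_kp_k\log\frac{f_\rho(k)}{k!}.
\]
The entropy $H(p)$ is finite because $p$ has finite mean. Also $f_\rho(k)\le(k/e)^{k/2}\le\sqrt{k!}$, so every term of the last sum is nonpositive. Put
\begin{equation}\label{eq:s}
 s(p)=\cL(p,\delta_\nu)=\frac\nu2\log\frac\nu e+H(p)-\E\log\D!\,,\qquad s^*(p)=\sup_\rho\cL(p,\rho).
\end{equation}
Then $s(p)\le s^*(p)\le H(p)-\frac12\E\log\D!$. Both functionals are thus finite if $\E[\D\log\D]<\infty$, and both equal $-\infty$ otherwise.

\section{Results}\label{sec:results}

\subsection{Main result}

We first collect what the theorems of this section say about the power-law model. Let
\[
 \Delta_n=\sup\bigl\{\Ent[Q]-\Ent[P_n]:\ Q\text{ is a graphon ensemble on $n$ nodes with }p^Q=p^{P_n}\bigr\}.
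\]
The competitors here include all graphons with the expected degree function of the HSCM, which is the class considered in~\cite{HLK}.

\begin{theorem}\label{thm:main}
Let $P_n$ be \texttt{HSCM}$(\gamma,\nu)$ with any $\gamma>1$ and $\nu>0$, and let $p$ be its limiting degree distribution.
\begin{enumerate}[\upshape(a)]
\item We have $\Ent[P_n]=\frac\nu2n\log n+s(p)n+o(n)$, where
\[
 s(p)=\frac\nu2\log\frac{e}{\nu\beta^2}-\frac{\nu}{\gamma-1}+I(\D;Y).
\]
Every self-averaging admissible sequence has $\limsup s[Q_n]\le s(p)$.
\item We have $s^*(p)>s(p)$, and some admissible sequence has $\Ent[Q_n]=\frac\nu2n\log n+s^*(p)n+o(n)$. Every admissible sequence has $\limsup s[Q_n]\le s^*(p)$.
\item For all large $n$,
\[
\begin{array}{ll}
 c\,n^{2-\gamma}\le\Delta_n\le C\,n^{2-\gamma}&\text{if }1<\gamma<2,\\[2pt]
 c\le\Delta_n\le C\log n&\text{if }\gamma=2,\\[2pt]
 c\,n^{2-\gamma}\le\Delta_n=o(1)&\text{if }\gamma>2.
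\end{array}
\]
If $\gamma>2$, then any graphon ensembles with $p^{Q_n}=p^{P_n}$ and $\Ent[Q_n]\ge\Ent[P_n]-o(1)$ satisfy $\KL(Q_n\|P_n)\to0$, and so approach the HSCM in total variation.
\end{enumerate}
\end{theorem}

\subsection{Maximum entropy under hypersoft constraints}

The term $\frac\nu2\log\frac\nu e$ in~\eqref{eq:s} is convex in $p$. An ensemble can therefore gain entropy by first drawing its average degree from some law $\rho$, and then using a different degree distribution for each outcome. The next theorem says that this is the only available gain.

\begin{theorem}[Maximum entropy]\label{thm:all}
Let $p$ be any degree distribution with mean $\nu\in(0,\infty)$.
\begin{enumerate}[\upshape(a)]
\item Every admissible sequence satisfies $\limsup s[Q_n]\le s^*(p)$. Every self-averaging one satisfies $\limsup s[Q_n]\le s(p)$.
\item Each bound is attained, as a limit, by a sequence in its class with $\nu_{Q_n}=\nu+O(n^{-1/2})$.
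\item If $(Q_n)$ is admissible and $s[Q_n]\to s^*(p)>-\infty$, then the laws of $\Lambda$ are tight, and each of their limit points maximizes $\cL(p,\cdot)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[When mixing helps]\label{thm:criterion}
Suppose that $\E[\D\log\D]<\infty$. Then $s^*(p)=s(p)$ if and only if
\begin{equation}\label{eq:criterion}
 \E z^{\D}\le e^{\nu(z^2-1)/2}\qquad\text{for all }z\ge0.
\end{equation}
If $p_k>0$ for all $k$, then $\cL(p,\cdot)$ has a unique maximizer $\rho^*$, and $\rho^*$ is discrete. If moreover $\E z^{\D}=\infty$ for some $z>1$, then $\rho^*$ has infinitely many atoms.
\end{theorem}

So in a maximum-entropy ensemble with a power-law degree distribution, the average degree does not concentrate. It converges in distribution to a law with infinitely many atoms.

\subsection{The \texttt{HSCM} with arbitrary weights}

The entropy of the HSCM is $\binom n2\sigma_n$ plus the information that the graph carries about the weights. Almost all of this information turns out to be in the degrees, one node at a time.

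\begin{theorem}[Optimality of the \texttt{HSCM}]\label{thm:hscm}
Let $Y\ge0$ have mean $\nu\in(0,\infty)$, and let $p$ be the corresponding mixed Poisson law.
\begin{enumerate}[\upshape(a)]
\item We have $\Ent[P_n]\ge\Sigma_n$. Every graphon ensemble with $p^Q=p^{P_n}$ satisfies $\Ent[Q]\le\Sigma_n+\mathcal E_n$, where
\[
 \mathcal E_n=1+n(\nu-\nu_n)+2\,\E\D_n^2/\nu_n=o(n).
\]
\item Every admissible sequence of graphon ensembles is self-averaging, and $s[P_n]\to s(p)$.
\item Every self-averaging admissible sequence satisfies
\[
 \limsup_{n\to\infty}\Bigl(s[Q_n]+\tfrac1n\KL(Q_n\|P_n)\Bigr)\le s(p).
\]
\end{enumerate}
\end{theorem}

This covers every degree distribution that graphon ensembles can produce. Indeed, along an admissible sequence the variables $(n-1)w_1$ are tight, so the limit of $\Bin(n-1,w_1)$ is mixed Poisson.

\subsection{The entropy gap at finite size}

Let $M_n$ equal $n^{2-\gamma}$, $\log n$ or $1$, according to whether $\gamma<2$, $\gamma=2$ or $\gamma>2$.

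\begin{theorem}[Entropy gap]\label{thm:gap}
Let $P_n$ be \texttt{HSCM}$(\gamma,\nu)$.
\begin{enumerate}[\upshape(a)]
\item Every graphon ensemble with $p^Q=p^{P_n}$ satisfies $\Ent[Q]+\KL(Q\|P_n)\le\Sigma_n+CM_n$.
\item Let $\gamma>2$, and let $Q_n$ be graphon ensembles with $p^{Q_n}=p^{P_n}$ and $\Ent[Q_n]\ge\Ent[P_n]-O(1)$. Then $\Ent[Q_n]+\KL(Q_n\|P_n)\le\Ent[P_n]+o(1)$.
\item For all large $n$ there is a graphon with the same expected degree function as $W$ whose ensemble has $\Ent[Q]\ge\Ent[P_n]+cn^{2-\gamma}$.
\end{enumerate}
\end{theorem}

Taking $Q=P_n$ in (a) gives
\[
 \Ent[P_n]=\binom n2\sigma_n+n\,I(d_1;Y_1)+O(M_n).
\]
This sharpens the estimate $\Ent[P_n]=\binom n2\sigma_n+o(n\log n)$ of~\cite[Theorem~3.6]{HLK}. The gain in (c) comes from hubs of degree proportional to $n$. One is present with probability of order $n^{1-\gamma}$, and changing how it chooses its neighbors then gains entropy of order $n$.

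\section{Proofs}\label{sec:proofs}

Section~\ref{ssec:prelim} contains four bounds used repeatedly. Sections~\ref{ssec:all}--\ref{ssec:gap} prove Theorems~\ref{thm:all}--\ref{thm:gap}, and Section~\ref{ssec:main} deduces Theorem~\ref{thm:main}.

\subsection{Preliminary bounds}\label{ssec:prelim}

We will use the following continuity property. If $q^n\to q$ pointwise and the means converge to the finite mean of $q$, then $H(q^n)\to H(q)$. One inequality is Fatou's lemma. The other follows from lower semicontinuity of relative entropy, since $H(q)=(1+\sum_kkq_k)\log2-\KL\bigl(q\,\|\,(2^{-k-1})_k\bigr)$.

\begin{lemma}\label{lem:count}
Let $Q$ be any ensemble, and let $\rho$ be the law of $\Lambda$. Then
\begin{align}
 s[Q]&\le H(p^Q)-\E\log\D_n!+\tfrac12\E[\Lambda\log(\Lambda/e)]+1/n,\label{eq:count1}\\
 s[Q]&\le\cL(p^Q,\rho)+(1+2\log n)/n.\label{eq:count2}
\end{align}
\end{lemma}

\begin{proof}
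By the pairing model~\cite{Bollobas} and Stirling's formula, the number of graphs with degree sequence $\bd$ is at most
\[
 \frac{(2m-1)!!}{\prod_id_i!}\le\frac{\sqrt2\,(2m/e)^m}{\prod_id_i!}=\sqrt2\,n^m\prod_i\frac{\phi(\Lambda,d_i)}{d_i!}.
\]
Therefore
\[
 n\,s[Q]\le1+H(\bd)+n\,\E\log\frac{\phi(\Lambda,\D_n)}{\D_n!}.
\]
Subadditivity and concavity of entropy give $H(\bd)\le nH(\D_n)$. Since $\E[\D_n\mid\Lambda]=\Lambda$, this proves~\eqref{eq:count1}. In the same way $H(\bd)\le2\log n+nH(\D_n\mid\Lambda)$, because $\Lambda$ takes at most $n^2$ values. Let $r(k\mid\lambda)$ be the law of $\D_n$ given $\Lambda=\lambda$. By Jensen's inequality,
\[
 \E\log\frac{\phi(\Lambda,\D_n)\,p^Q_{\D_n}}{r(\D_n\mid\Lambda)\,f_\rho(\D_n)}
 \le\log\sum_{\lambda}\sum_{k:\,p^Q_k>0}\frac{\rho(\lambda)\phi(\lambda,k)p^Q_k}{f_\rho(k)}=0 .
\]
That is, $H(\D_n\mid\Lambda)+\E\log\phi(\Lambda,\D_n)\le H(\D_n)+\E\log f_\rho(\D_n)$, and~\eqref{eq:count2} follows.
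\end{proof}

The second lemma says that two degrees in a graphon ensemble are almost independent.

\begin{lemma}\label{lem:pair}
In any graphon ensemble, $\Var\Lambda\le4\E\D_n^2/n$. Moreover, suppose that $F$ satisfies $|F(k+1,l+1)-F(k+1,l)-F(k,l+1)+F(k,l)|\le B$ for all $k,l\ge0$. If $\D_n'$ is an independent copy of $\D_n$, then
\[
 |\E F(d_1,d_2)-\E F(\D_n,\D_n')|\le CB\,\E\D_n^2/n
\]
with an absolute constant $C$.
\end{lemma}

\begin{proof}
Indicators of disjoint edges are independent. So $\Var m\le\E m+n(n-1)(n-2)\E w_1^2\le n\E\D_n^2$ by~\eqref{eq:moments}, which is the first claim.

For the second, subtract $F(k,0)+F(0,l)-F(0,0)$ from $F$. This does not change the difference to be estimated, and afterwards
\begin{equation}\label{eq:step}
 |F(k+\xi,l+\xi')-F(k,l)|\le B(\xi l+\xi'k+\xi\xi')\qquad(\xi,\xi'\in\{0,1\}).
\end{equation}
Condition on $x_1,x_2$, and put
\begin{equation}\label{eq:AK}
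 A_1=d_1-\xi_{12},\qquad A_2=d_2-\xi_{12},\qquad K=\E[\xi_{13}\xi_{23}\mid x_1,x_2].
\end{equation}
The pairs $(\xi_{1j},\xi_{2j})$, $j\ge3$, are i.i.d.\ and independent of $\xi_{12}$. Each has means $w_1,w_2$ and covariance $K-w_1w_2$. Replace them one at a time by pairs of independent Bernoulli variables with the same means, and call the resulting sums $A_1',A_2'$. Each replacement changes the conditional expectation of $F$ by $K-w_1w_2$ times an average of mixed differences of $F$. Since $\E K=\E w_1^2\ge(\E w_1)^2$,
\[
 |\E F(A_1,A_2)-\E F(A_1',A_2')|\le2Bn\E w_1^2 .
\]
Adding conditionally independent Bernoulli$(w_1)$ and Bernoulli$(w_2)$ variables to $A_1',A_2'$ gives a copy of $(\D_n,\D_n')$. By~\eqref{eq:step}, this changes $\E F$ by at most $3Bn\E w_1^2$. Likewise $\E[\xi_{12}w_2]=\E w_1^2$ gives $|\E F(d_1,d_2)-\E F(A_1,A_2)|\le B(2n\E w_1^2+\E w_1)$. Now add the three bounds and use~\eqref{eq:moments}.
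\end{proof}

The last two lemmas bound the entropy and the likelihood of the HSCM from below.

\begin{lemma}\label{lem:lower}
For every weight distribution,
\begin{equation}\label{eq:lower}
 \Ent[P_n]\ge\Sigma_n\ge\frac{n\nu_n}2\log N+n\bigl(H(p^{P_n})-\E\log\D_n!\bigr)-N+\binom n2\E\ell .
\end{equation}
Also $\binom n2\E\ell\ge n\nu_n/2$.
\end{lemma}

\begin{proof}
Write $\bY=(Y_1,\dots,Y_n)$. Then $\Ent[P_n]=\binom n2\sigma_n+I(G;\bY)$. The weights are independent, so $I(G;\bY)\ge\sum_iI(G;Y_i)\ge nI(d_1;Y_1)$. This is the first inequality. Next, $h(W)=\ell-W\log u$, so
\[
 \binom n2\sigma_n=\frac{n\nu_n}2\log N-n\E[\kappa\log Y]+\binom n2\E\ell .
\]
The entropy of $d_1$ given $Y_1$ is at most its cross entropy with $\Poi(\kappa(Y_1))$. Hence
\[
 I(d_1;Y_1)\ge H(p^{P_n})-\E\log\D_n!-\E[\kappa-\kappa\log\kappa].
\]
Combining these with $\kappa\log(Y/\kappa)\le Y-\kappa$ proves~\eqref{eq:lower}. The last claim follows from $\ell\ge W$.
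\end{proof}

For $L\le\infty$ with $\Prb(0<Y\le L)>0$, put $z_L(k)=\E[Y^ke^{-Y};Y\le L]$. Let $g_L(k)$ be the mean of $\pi_k$ conditioned on $[0,L]$. Thus $z_\infty(k)=k!\,p_k$ and $g_\infty=g$. Let $\E_\pi$ denote expectation when the $Y_i$ are independent with laws $\pi_{d_i}$, and put $T=\sum_iY_i$.

\begin{lemma}\label{lem:likelihood}
For every graph $G$,
\begin{align}
 -\log P_n(G)&=m\log N-\sum_i\log(d_i!\,p_{d_i})-\log\E_\pi\exp\Bigl(T-\sum_{i<j}\ell(Y_i,Y_j)\Bigr)\label{eq:exact}\\
 &\le m\log N-\sum_i\bigl(\log z_L(d_i)+g_L(d_i)\bigr)+\sum_{i<j}\ell\bigl(g_L(d_i),g_L(d_j)\bigr).\label{eq:jensen}
\end{align}
\end{lemma}

\begin{proof}
Given the weights, $G$ has probability $N^{-m}\prod_iY_i^{d_i}\prod_{i<j}e^{-\ell(Y_i,Y_j)}$. Integrating gives~\eqref{eq:exact}. For~\eqref{eq:jensen}, restrict the integral to $[0,L]^n$, apply Jensen's inequality to the exponential, and use that $\ell$ is concave in each variable separately.
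\end{proof}

\subsection{Proofs for general ensembles}\label{ssec:all}

\subsubsection{Proof of Theorem~\ref{thm:all}}

\emph{Parts (a) and (c).} The laws $\rho_n$ of $\Lambda$ have bounded means, so they are tight. Suppose that $\rho_n\to\rho$ along a subsequence. Each $\phi(\cdot,k)$ is bounded and continuous, so $f_{\rho_n}(k)\to f_\rho(k)$. The terms $\log(f_{\rho_n}(k)/k!)$ are nonpositive. Thus~\eqref{eq:count2}, Fatou's lemma and the continuity of $H$ give $\limsup s[Q_n]\le\cL(p,\rho)$ along this subsequence. For a self-averaging sequence $\rho=\delta_\nu$. Both parts follow.

\emph{Part (b).} First let $q$ be a finitely supported degree distribution. Choose numbers $nq_k+O(1)$ of nodes of each degree $k$, with total $n$, bounded degrees and even degree sum. Take the uniform distribution on the graphs with these counts. For bounded degrees and $m\to\infty$, the number of graphs with degree sequence $\bd$ is within a constant factor of $(2m-1)!!/\prod_id_i!$~\cite{BenderCanfield}. The number of degree sequences is $e^{nH(q)+o(n)}$. By Stirling's formula the reduced entropy tends to $s(q)$. For $q=\delta_0$ we use the empty graph and set $s(q)=0$.

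Next fix $\rho\ne\delta_0$. By Carath\'eodory's theorem we may assume that $\rho$ has finite support, without changing $f_\rho$ on the support of $q$. Write the probability distribution
\[
 \frac{q_k\,\phi(\lambda,k)\,\rho(\lambda)}{f_\rho(k)}=\rho'(\lambda)\,q^\lambda_k
\]
as a marginal in $\lambda$ times a conditional law. Then $\sum_\lambda\rho'(\lambda)q^\lambda=q$. The inequality $x\log(x/e)\ge x\log\lambda-\lambda$, applied to the mean $x$ of $q^\lambda$, gives
\[
 \sum_\lambda\rho'(\lambda)s(q^\lambda)\ge\sum_{\lambda,k}\rho'(\lambda)q^\lambda_k\log\frac{\phi(\lambda,k)}{k!\,q^\lambda_k}
 =\cL(q,\rho)+\KL(\rho'\|\rho)\ge\cL(q,\rho).
\]
Mix the ensembles constructed for the $q^\lambda$ with weights $\rho'(\lambda)$. The mixture has bounded degrees and degree distribution $q+O(1/n)$. Since $s[Q]$ is concave in $Q$, it satisfies $\liminf s[Q_n]\ge\cL(q,\rho)$.

Finally, fix an integer $k_0>\nu$. Let $q^{(L)}$ be the mixture of the law of $\D$ given $\D\le L$ with $\delta_{k_0}$, in the proportions that make the mean equal to $\nu$. The weight of $\delta_{k_0}$ tends to zero as $L\to\infty$. By monotone convergence and the continuity of $H$, we have $\cL(q^{(L)},\rho)\to\cL(p,\rho)$ for every $\rho\ne\delta_0$. So we can choose $\rho_j\neq\delta_0$ and $L_j\to\infty$ with $\cL(q^{(L_j)},\rho_j)\to s^*(p)$. Use the mixture above with $j=j(n)\to\infty$ slowly enough. The resulting sequence is admissible, has $\nu_{Q_n}=\nu+O(n^{-1/2})$, and attains $s^*(p)$. If we take $\rho_j=\delta_\nu$ instead, then $\hat p$ is deterministic, and the sequence is self-averaging and attains $s(p)$. \qed

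\subsubsection{Proof of Theorem~\ref{thm:criterion}}

For $\rho$ with $\cL(p,\rho)>-\infty$, put $\Phi_\rho(\lambda)=\sum_kp_k\phi(\lambda,k)/f_\rho(k)$. As in~\cite{Lindsay}, $\rho$ is a maximizer if and only if $\Phi_\rho\le1$ on $[0,\infty)$. Indeed, Jensen's inequality gives $\cL(p,\rho')-\cL(p,\rho)\le\log\int\Phi_\rho\,d\rho'$, which proves sufficiency. Conversely, by monotone convergence, the right derivative of $\cL(p,(1-\varepsilon)\rho+\varepsilon\delta_\lambda)$ at $\varepsilon=0$ is $\Phi_\rho(\lambda)-1\in[-1,\infty]$. Since $\Phi_{\delta_\nu}(\nu z^2)=e^{-\nu(z^2-1)/2}\,\E z^{\D}$, we obtain~\eqref{eq:criterion}.

A maximizer $\rho^*$ exists by Theorem~\ref{thm:all}(b,c). Suppose that all $p_k$ are positive. By strict concavity of the logarithm, all maximizers have the same $f_\rho$. This function determines $\rho$, because
\[
 \sum_jf_\rho(2j)\frac{(x/2)^j}{j!}=\int e^{-\lambda(1-x)/2}\,d\rho(\lambda)\qquad(0\le x\le1).
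\]
The series $F(z)=\sum_kp_kz^k/f_{\rho^*}(k)=e^{z^2/2}\Phi_{\rho^*}(z^2)$ converges for all $z\ge0$, so it defines an entire function. Since $\int\Phi_{\rho^*}\,d\rho^*=1$, the measure $\rho^*$ is carried by the squares of the solutions of $F(z)=e^{z^2/2}$. These solutions are isolated, because $F'(0)>0$ shows that the two sides are different functions. If $\rho^*$ is carried by $[0,b]$, then $f_{\rho^*}(k)\le b^{k/2}$, and so $\E z^{\D}\le F(z\sqrt b)<\infty$ for every $z\ge0$. \qed

\subsection{Proof of Theorem~\ref{thm:hscm}}

\emph{Part (a).} The bound $\Ent[P_n]\ge\Sigma_n$ is in Lemma~\ref{lem:lower}. From $x\log(x/\nu_n)\le x(x/\nu_n-1)$ and Lemma~\ref{lem:pair},
\[
 \E[\Lambda\log\Lambda]\le\nu_n\log\nu_n+\frac{\Var\Lambda}{\nu_n}\le\nu_n\log\nu+\frac{4\E\D_n^2}{n\nu_n}.
\]
Insert this in~\eqref{eq:count1} and subtract~\eqref{eq:lower}. The terms $H(p^{P_n})-\E\log\D_n!$ cancel, and what remains is at most $\mathcal E_n$. Admissibility of $(P_n)$ gives $\mathcal E_n=o(n)$.

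\emph{Part (b).} Lemma~\ref{lem:pair}, applied to the indicator of $(k,k)$, gives $\Var\hat p_k\le1/n+C\E\D_n^2/n\to0$. So admissible graphon ensembles are self-averaging. In particular $\limsup s[P_n]\le s(p)$, by Theorem~\ref{thm:all}(a). A binomial variable is smaller in the convex order than the Poisson variable with the same mean, and $\kappa(y)\le y$. Hence
\begin{equation}\label{eq:convex}
 \E\psi(\D_n)\le\E\psi(\D)\qquad\text{for every convex nondecreasing sequence }\psi .
\end{equation}
With $\psi(k)=\log k!$, Lemma~\ref{lem:lower} now yields $\liminf s[P_n]\ge s(p)$.

\emph{Part (c).} Fix a finite $L$. Then $|\log z_L(k)|\le C_L(1+k)$ and $0\le g_L\le L$. By self-averaging, $\frac1n\sum_ig_L(d_i)$ converges boundedly in probability to $t_L=\sum_kp_kg_L(k)$. We have $\Ent[Q]+\KL(Q\|P_n)=-\E_Q\log P_n(G)$. So~\eqref{eq:jensen} and $\ell\le u$ give
\[
 \limsup_{n\to\infty}\Bigl(s[Q_n]+\tfrac1n\KL(Q_n\|P_n)\Bigr)\le\frac\nu2\log\nu-\sum_kp_k\log z_L(k)-t_L+\frac{t_L^2}{2\nu}.
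\]
As $L\to\infty$ we have $z_L(k)\uparrow k!\,p_k$ and $t_L\uparrow\nu$. By monotone convergence the right side tends to $s(p)$. \qed

\subsection{Proof of Theorem~\ref{thm:gap}}\label{ssec:gap}

From now on $Y$ has the Pareto law~\eqref{eq:pareto}. Put
\[
 \theta(y)=1-\kappa(y)/y\in[0,1],\qquad \bar g(y)=\E[g(d_1)\mid Y_1=y],
\]
where the expectation is taken in the HSCM. Since $W=u-uW$,
\begin{equation}\label{eq:theta}
 \theta(y)=\frac1n+\frac{n-1}{n\nu}\,\E[Y'W(y,Y')]\ \ge\ \frac1\nu\,\E[Y'W(y,Y')].
\end{equation}

\begin{lemma}\label{lem:pareto}
We have $|g(k)-k|\le C$ for all $k$, and $\E\D_n^2\le CM_n$. Each of the quantities $\E\theta$, $\E[Y\theta^2]$, $\KL(p^{P_n}\|p)$ and $(\E\bar g-\nu)^2$ is at most $CM_n/n$.
\end{lemma}

\begin{proof}
In terms of the upper incomplete Gamma function,
\[
 g(k)=\frac{\Gamma(k+1-\gamma,y_0)}{\Gamma(k-\gamma,y_0)}=k-\gamma+\frac{y_0^{k-\gamma}e^{-y_0}}{\Gamma(k-\gamma,y_0)},
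\]
and the last term tends to zero. Next, $\E[Y\kappa]\le\E[Y\min(Y,n)]\le CM_n$. This bounds $\E\kappa^2$ and hence $\E\D_n^2$. By~\eqref{eq:theta} it also bounds $n\E\theta$.

Choose $\delta\in(\frac{\gamma-1}2,\gamma-1)$ if $\gamma\le2$, and $\delta=\frac12$ if $\gamma>2$. Then $\E Y^{1+\delta}<\infty$ and $W\le u^\delta$, so $\theta(y)\le C\min(1,y/n)^\delta$ for $y\ge y_0$. Integrating shows that $\E[Y\theta^2]$ is $O(n^{1-\gamma})$ if $\gamma\le2$, and $O(1/n)$ otherwise.

For $w=\kappa/(n-1)$ we have
\[
 \KL\bigl(\Bin(n-1,w)\,\|\,\Poi(y)\bigr)=\KL\bigl(\Bin(n-1,w)\,\|\,\Poi(\kappa)\bigr)+\kappa\log\frac\kappa y-\kappa+y\le(n-1)w^2+y\theta^2 .
\]
Here the first term was bounded by comparing $n-1$ Bernoulli variables with $n-1$ Poisson variables. Convexity of relative entropy now gives the bound on $\KL(p^{P_n}\|p)$. Finally,
\[
 \E\bar g-\nu=-\E[Y\theta]+\sum_k(p^{P_n}_k-p_k)(g(k)-k).
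\]
By the inequalities of Cauchy--Schwarz and Pinsker, its square is at most $2\nu\E[Y\theta^2]+C\KL(p^{P_n}\|p)$.
\end{proof}

\subsubsection{The upper bound: part (a)}

We have $0\le\partial_y\partial_z\ell\le1/N$, and $g$ has bounded increments. So Lemma~\ref{lem:pair} applies to $F(k,l)=\ell(g(k),g(l))$ with $B=C/n$. Together with the separate concavity of $\ell$, it gives
\[
 \binom n2\E_Q\ell\bigl(g(d_1),g(d_2)\bigr)\le\binom n2\E\ell\bigl(\bar g(Y),\bar g(Y')\bigr)+CM_n .
\]
Take the $Q$-expectation of~\eqref{eq:jensen} with $L=\infty$, and subtract~\eqref{eq:lower}. Using $-\E\log p_{\D_n}=H(p^{P_n})+\KL(p^{P_n}\|p)$ and Lemma~\ref{lem:pareto}, we get
\begin{equation}\label{eq:diff}
 \Ent[Q]+\KL(Q\|P_n)-\Sigma_n\le n(\nu-\E\bar g)+\binom n2\E\bigl[\ell(\bar g(Y),\bar g(Y'))-\ell(Y,Y')\bigr]+CM_n .
\end{equation}
Put $\eta=\bar g(Y)/Y-1$ and $\eta'=\bar g(Y')/Y'-1$. Since $|\bar g-\kappa|\le C$, we have $|\eta|\le\theta+C/Y$. By concavity of the logarithm,
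\[
 \ell(\bar g(Y),\bar g(Y'))-\ell(Y,Y')\le W\,(\eta+\eta'+\eta\eta').
\]
The linear terms contribute $n\E[\kappa\eta]=n\E[(1-\theta)(\bar g-Y)]$ to~\eqref{eq:diff}. Together with $n(\nu-\E\bar g)$, this makes
\[
 n\E[\theta(Y-\bar g)]\le n\E[Y\theta^2+C\theta]\le CM_n .
\]
For the quadratic term, use $W=u-uW$, then $2|\eta\eta'|\le\eta^2+\eta'^2$ and symmetry, and then~\eqref{eq:theta}:
\[
 \E[W\eta\eta']\le\frac{(\E\bar g-\nu)^2}{N}+\E[uW\eta^2]\le\frac{(\E\bar g-\nu)^2}{N}+\frac{\E[Y\eta^2\theta]}{n}.
\]
Since $Y\ge y_0$, we have $Y\eta^2\theta\le C(Y\theta^2+\theta)$. By Lemma~\ref{lem:pareto} the last display is at most $CM_n/n^2$, which proves (a). \qed

\subsubsection{Finite variance: part (b)}

Let $\gamma>2$, and write $Q=Q_n$ and $P=P_n$. Fix $r\in(2,\gamma)$. By~\eqref{eq:convex}, $\E\D_n^r$ is bounded. By (a) and the hypothesis, $\KL(Q\|P)$ is bounded. Every event $A$ satisfies $Q(A)\log(1/P(A))\le\KL(Q\|P)+\log2$. Consequently,
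\begin{equation}\label{eq:contig}
 \text{convergence to a constant in $P$-probability implies the same in $Q$-probability.}
\end{equation}
Define
\[
 R(G)=-\log\E_\pi\exp\Bigl(T-\frac N2-\sum_{i<j}\ell(Y_i,Y_j)\Bigr),\qquad Z(G)=\frac1{\sqrt n}\sum_i\bigl(g(d_i)-\nu\bigr).
\]
The two ensembles have the same degree distribution, so by~\eqref{eq:exact}
\begin{equation}\label{eq:RR}
 \Ent[Q]+\KL(Q\|P)-\Ent[P]=\E_QR-\E_PR .
\end{equation}
Jensen's inequality and $\ell\le u$ give $R\le Z^2/(2\nu)$. We will show that $R$ is asymptotically an affine function of $Z^2$, and that $Z^2$ has asymptotically the same mean in both ensembles.

\medskip\noindent\emph{Step 1: $Z$ is bounded in $L^r$ under both $P$ and $Q$.}
The mean of $Z$ is $\sqrt n(\E\bar g-\nu)=O(1)$. Generate the graph from $n$ independent blocks, where block $i$ consists of $x_i$ and the uniform variables deciding the edges $ji$ with $j<i$. Resampling block $i$ changes only edges at $i$. So it changes $Z$ by at most $C(d_i+d_i')/\sqrt n$, where $d_i'$ is the new degree of $i$. The differences $\delta_i$ of the Doob martingale of $Z$ therefore satisfy $\|\delta_i\|_r\le C/\sqrt n$. Burkholder's inequality~\cite{HallHeyde}, in the form $\|\sum_i\delta_i\|_r^2\le C_r\sum_i\|\delta_i\|_r^2$, proves the claim.

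\medskip\noindent\emph{Step 2: reduction to $Z^2$.}
The exponent in the definition of $R$ equals $V-(T-N)^2/(2N)$, where
\[
 V=\frac1{2N}\sum_iY_i^2+\sum_{i<j}(u-\ell)(Y_i,Y_j)\ge0 .
\]
In the HSCM, $V$ converges in $L^1$ to a constant. This follows from the law of large numbers for means and U-statistics, because $|u-\ell-u^2/2|\le\min(u^2,u^3)$ and $n^2\E\min(u^2,u^3)\to0$. By Bayes' rule, the law of $\bY$ given $G$ has density $e^{R+V-(T-N)^2/(2N)}$ with respect to $\prod_i\pi_{d_i}$. Hence
\begin{equation}\label{eq:bayes}
 R=\log\E_P[e^{-V}\mid G]-\log\E_\pi e^{-(T-N)^2/(2N)} .
\end{equation}
In particular $-\E_P[V\mid G]\le R\le Z^2/(2\nu)$, so $R$ is uniformly integrable under $P$. The first term in~\eqref{eq:bayes} converges to a constant in $P$-probability.

For the second term, write $(T-N)/\sqrt n=Z+Z'$ with $Z'=n^{-1/2}\sum_i(Y_i-g(d_i))$. The variance of $\pi_k$ is $v_k=g(k)(g(k+1)-g(k))\le C(1+k)$. Put $v=\sum_kp_kv_k$. Along any sequence of graphs with $\sum_k(1+k)|\hat p_k-p_k|\to0$, Lindeberg's theorem shows that the law of $Z'$ under $\prod_i\pi_{d_i}$ converges to $\mathcal N(0,v)$. The functions $x\mapsto e^{-(z+x)^2/(2\nu)}$ are bounded and Lipschitz uniformly in $z$. Since $P$ is self-averaging,
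\[
 \E_\pi e^{-(Z+Z')^2/(2\nu)}-\sqrt{\frac{\nu}{\nu+v}}\;e^{-Z^2/(2(\nu+v))}\to0\qquad\text{in $P$-probability.}
\]
As $Z$ is tight, $R'=R-Z^2/(2(\nu+v))$ converges to a constant in $P$-probability, and by~\eqref{eq:contig} also in $Q$-probability. Under $P$ it is uniformly integrable, and under $Q$ its positive part is. Thus $\limsup(\E_QR'-\E_PR')\le0$. By~\eqref{eq:RR}, it remains to show that
\begin{equation}\label{eq:goal}
 \E_QZ^2-\E_PZ^2=(n-1)\bigl(\E_Q[g(d_1)g(d_2)]-\E_P[g(d_1)g(d_2)]\bigr)\to0 .
\end{equation}

\medskip\noindent\emph{Step 3: the covariance as the mean of a local statistic.}
Let $\dot g(k)=g(k+1)-g(k)$, a bounded sequence. Let $c_{ij}$ be the number of common neighbors of $i$ and $j$, and define
\[
 \Psi=\frac1n\sum_{i\ne j}\Bigl(\xi_{ij}\bigl[g(d_i)g(d_j)-g(d_i-1)g(d_j-1)\bigr]+c_{ij}\,\dot g(d_i-\xi_{ij}-1)\,\dot g(d_j-\xi_{ij}-1)\Bigr).
\]
Terms with a zero prefactor are omitted. Work in either ensemble, with the notation~\eqref{eq:AK}. Let $\omega_i$ be the mean of $\dot g$ under $\Bin(n-3,w_i)$, and put
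\[
 J=K+w_1w_2,\qquad \varepsilon_n=n^2\,\E[J\min(1,nJ)].
\]
Repeat the replacement argument of Lemma~\ref{lem:pair} with $F(k,l)=g(k)g(l)$. Each of the $n-2$ replacements contributes $K-w_1w_2$ times the conditional mean of $\dot g\otimes\dot g$ at the sum of the other $n-3$ pairs. Whichever of these pairs have already been replaced, their joint law is within total variation $2nJ$ of the fully replaced one. So this conditional mean is $\omega_1\omega_2+O(\min(1,nJ))$. We obtain
\begin{align*}
 \E[g(A_1)g(A_2)]&=(\E g(A_1))^2+(n-2)\E[(K-w_1w_2)\omega_1\omega_2]+O(\varepsilon_n/n),\\
 \E[\xi_{13}\xi_{23}\,\dot g(A_1-1)\dot g(A_2-1)]&=\E[K\omega_1\omega_2]+O(\varepsilon_n/n^2).
\end{align*}
The difference $g(d_1)g(d_2)-g(A_1)g(A_2)$ is exactly the edge term of $\Psi$ for the pair $1,2$. Therefore
\begin{equation}\label{eq:local}
 (n-1)\E[g(d_1)g(d_2)]=\E\Psi+(n-1)(\E g(A_1))^2-(n-1)(n-2)(\E[w_1\omega_1])^2+O(\varepsilon_n).
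\end{equation}
Both $\E g(A_1)$ and $\E[w_1\omega_1]$ are means of polynomials in $w_1$ of degree at most $n-2$. They are thus the same for $P$ and $Q$.

\medskip\noindent\emph{Step 4: comparison of the two ensembles.}
We first show that $\varepsilon_n\to0$ for both. Let $\Theta=\frac1n\sum_{i\ne j}c_{ij}\one\{c_{ij}\ge2\}$. Then
\[
 \E\Theta=(n-1)(n-2)\,\E\bigl[K\bigl(1-(1-K)^{n-3}\bigr)\bigr],
\]
which is comparable to $n^2\E[K\min(1,nK)]$ for $n\ge4$. Hence $\varepsilon_n\le C\E\Theta+4n^3(\E w_1^2)^2=C\E\Theta+O(1/n)$. In the HSCM, $K\le CY_1Y_2/n^2$, so $\E_P\Theta=O(1/n)$. By~\eqref{eq:contig}, $\Theta\to0$ in $Q$-probability. Since $\Theta\le\frac1n\sum_id_i^2$ is bounded in $L^{r/2}$, also $\E_Q\Theta\to0$.

Next we show that $\Psi-\E\Psi\to0$ in probability in both ensembles. The statistic $n\Psi$ is a sum over edges $ij$, with weights $O(d_i+d_j)$, and over paths of length two, with weights $O(1)$. The terms that involve a node of degree above $L$ have total absolute value at most $C\sum_id_i^2\one\{d_i>\sqrt L\}$. To see this for paths, treat separately those whose middle node has degree above $\sqrt L$. So these terms contribute an amount to $\Psi$ that tends to zero in $L^1$ as $L\to\infty$, uniformly in $n$. The rest of $\Psi$ changes by at most $C_L/n$ when one edge is added or removed. By the Efron--Stein inequality~\cite{BLM} for the blocks of Step 1, its variance is at most $C_L\E\D_n^2/n$. This proves the concentration.

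By~\eqref{eq:contig}, under $Q$ the statistic $\Psi$ is also concentrated at $\E_P\Psi$. So $\E_Q\Psi-\E_P\Psi\to0$, and~\eqref{eq:local} gives~\eqref{eq:goal}. \qed

\subsubsection{The lower bound: part (c)}

Let $\tau$ be the law of $Y/N$ conditioned to lie in $[1,2]$. For large $n$ it does not depend on $n$. Put $a(t)=t-\int t'\,d\tau(t')$ on $[1,2]$, and $a=0$ elsewhere. Let $b$ be a bounded function with bounded support and $\E b(Y)=0$, to be chosen below. Let $Q$ be the ensemble with the same weights as the HSCM and with graphon
\[
 U(y,z)=W(y,z)+\varepsilon\bigl(a(y/N)b(z)+b(y)a(z/N)\bigr).
\]
This graphon has the same expected degree function as $W$. A node of weight $Nt$, $t\in[1,2]$, is linked to a node of weight $y\notin[N,2N]$ with probability
\[
 \varphi^\varepsilon_t(y)=\frac{ty}{1+ty}+\varepsilon a(t)b(y).
\]
We take $\varepsilon>0$ so small that $|\varepsilon a(t)b(y)|\le\frac12\min(\varphi^0_t(y),1-\varphi^0_t(y))$ for all $t\in[1,2]$ and $y\ge y_0$. Then $U$ takes values in $[0,1]$ for large $n$. Define
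\[
 \cF(\varepsilon)=\int\sum_kp_k\,h\Bigl(\int\varphi^\varepsilon_t\,d\pi_k\Bigr)\,d\tau(t).
\]

\medskip\noindent\emph{Step 1: reduction to one hub.}
Let $\cH$ be the set of nodes with weight in $[N,2N]$. Each node belongs to it with probability $q_n$, which has order $n^{-\gamma}$. Conditioning on $\cH$ lowers the entropy of either ensemble by at most $nh(q_n)=o(n^{2-\gamma})$. Given $\cH$, the graph $G'$ induced on the other nodes has the same law under $P_n$ and $Q$. So the two conditional entropies differ by at most $|\cH|\,n\log2$. The outcomes with $|\cH|\ge2$ thus contribute $O(n^3q_n^2)=o(n^{2-\gamma})$ to the difference.

Now condition on $\cH=\{n\}$. Put $t=Y_n/N$ and $\xi=(\xi_{jn})_{j<n}$, and let $H_Q$ and $H_P$ denote entropies under this conditioning. We have shown that
\begin{equation}\label{eq:onehub}
 \Ent[Q]-\Ent[P_n]=\Prb(|\cH|=1)\,\bigl(H_Q(\xi\mid G')-H_P(\xi\mid G')\bigr)+o(n^{2-\gamma}),
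\end{equation}
and $\Prb(|\cH|=1)\sim nq_n$.

\medskip\noindent\emph{Step 2: the entropy of the hub's neighborhood.}
Let $\bY=(Y_1,\dots,Y_{n-1})$, and let $d'_1$ be the degree of node $1$ in $G'$. The law of $(Y_1,d_1')$ converges in total variation to that of $(Y,\D)$. Let $\tilde t$ be $t$ rounded to a grid of $L$ equally spaced points. Then
\[
 H_P(\xi\mid G')\le\log L+(n-1)H_P(\xi_{1n}\mid d_1',\tilde t).
\]
The function $\varphi^0_t(y)$ is Lipschitz in $t$ uniformly in $y$. Letting $n\to\infty$ and then $L\to\infty$ gives $H_P(\xi\mid G')\le n\cF(0)+o(n)$.

Under $Q$, the chain rule and the independence of the weights give
\begin{align*}
 H_Q(\xi\mid G')&\ge H_Q(\xi\mid G',t)=H_Q(\xi\mid\bY,t)+I(\xi,G';\bY\mid t)-I(G';\bY)\\
 &\ge(n-1)\bigl(H_Q(\xi_{1n}\mid Y_1,t)+I(\xi_{1n},d_1';Y_1\mid t)\bigr)-I(G';\bY)\\
 &=(n-1)H_Q(\xi_{1n}\mid d_1',t)-\bigl[I(G';\bY)-(n-1)I(d_1';Y_1)\bigr].
\end{align*}
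Let $\nu'$ be the mean of $Y$ conditioned on $Y\notin[N,2N]$. The graph $G'$ is exactly an HSCM on $n-1$ nodes, whose weights are these conditioned variables multiplied by $(n-1)\nu'/N\to1$. Its mean weight and its expected degree both tend to $\nu$, and the second moment of its degrees is $o(n)$. The bracket above is the difference between the Gibbs entropy of this model and its $\Sigma_{n-1}$. By Theorem~\ref{thm:hscm}(a) it is $o(n)$. So $H_Q(\xi\mid G')\ge n\cF(\varepsilon)-o(n)$.

\medskip\noindent\emph{Step 3: choice of $b$.}
By~\eqref{eq:onehub} and Step 2, it suffices to find $b$ with $\cF'(0)>0$. Let $g_t(k)$ be the mean of the probability measure proportional to $(1+ty)^{-1}d\pi_k(y)$. Then
\[
 h'\Bigl(\int\varphi^0_t\,d\pi_k\Bigr)=-\log t-\log g_t(k).
\]
For $t_2>t_1$ the ratio $(1+t_1y)/(1+t_2y)$ is strictly decreasing in $y$. So $g_t(k)$ is strictly decreasing in $t$. Its values at $t=0$ and $t=\infty$ show that $g(k-1)\le g_t(k)\le g(k)$ for $k\ge1$. Therefore
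\[
 \chi(k)=-\int a(t)\log g_t(k)\,d\tau(t)
\]
is positive, and it tends to zero as $k\to\infty$ because $g(k)/g(k-1)\to1$.

For $\varepsilon$ in the range fixed above, $h'(\int\varphi_t^\varepsilon\,d\pi_k)=O(\log(k+2))$. So we may differentiate $\cF$ term by term. The contribution of $\log t$ vanishes because $\E b(Y)=0$, and we get
\[
 \cF'(0)=\E[b(Y)\bar\chi(Y)],\qquad \bar\chi(y)=\E[\chi(\D)\mid Y=y].
\]
The function $\bar\chi$ is continuous and positive, and it tends to zero as $y\to\infty$. So it is not constant on some interval $[y_0,y_1]$. Take $b=(\bar\chi-c_0)\one_{[y_0,y_1]}$, with $c_0$ chosen so that $\E b(Y)=0$. Then $\cF'(0)=\E b(Y)^2>0$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{ssec:main}

By Lemma~\ref{lem:pareto}, $\nu-\nu_n=\E[Y\theta]\le C\sqrt{M_n/n}=o(1/\log n)$. So Theorem~\ref{thm:hscm}(b) gives the expansion in (a). The formula for $s(p)$ follows from~\eqref{eq:s} and the identities
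\[
 H(\D\mid Y)=\nu-\E[Y\log Y]+\E\log\D!\,,\qquad \E[Y\log Y]=\nu\log(\beta\nu)+\frac\nu{\gamma-1}.
\]
For $z>1$ we have $\E z^{\D}=\E e^{(z-1)Y}=\infty$, so $s^*(p)>s(p)$ by Theorem~\ref{thm:criterion}. The remaining claims in (a) and (b) are in Theorem~\ref{thm:all}.

In (c), the lower bounds are Theorem~\ref{thm:gap}(c). The bound $\Delta_n\le CM_n$ follows from Theorem~\ref{thm:gap}(a) and $\Sigma_n\le\Ent[P_n]$. For $\gamma>2$, Theorem~\ref{thm:gap}(b) applied to ensembles within $1/n$ of the supremum gives $\Delta_n\to0$. The same theorem and Pinsker's inequality give the last assertion. \qed

\end{document}
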